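\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand\id{\operatorname{id}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\C{\mathcal{C}}
\def\Z{\mathcal{Z}}
\def\R{\mathcal{R}}

\begin{document}

\title[Braided Hopf algebras of dimension $q^n$]{On braided Hopf algebras of
dimension $q^{n}$ and the strong Isaacs property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Yetter--Drinfeld Hopf algebra over a semisimple complex Hopf
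algebra $K$, and let $\dim R$ be a power of a prime $q$. We prove that the
squares of the braiding and of the antipode of $R$ have $q$-power order. If
$q$ does not divide $\dim K$, we deduce that $R$ is a Drinfeld twist of an
ordinary Hopf algebra. Neither commutativity nor semisimplicity of $R$ is
assumed. The proof combines $p$-adic limits of rotation operators with the
Isaacs integrality property of ribbon fusion categories. We also show that
every ribbon fusion category is strongly Isaacs, which answers a question of
Etingof, Nikshych and Ostrik.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\CC$, and $p$, $q$ denote primes. Let $K$ be a semisimple
Hopf algebra and let $R$ be a finite-dimensional Hopf algebra in the category
of Yetter--Drinfeld modules over $K$, with braiding $c$. Such an $R$ is attached
to every finite-dimensional Hopf algebra that retracts onto $K$, or that has $K$
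as a Hopf subalgebra equal to its coradical. One calls $R$ {\it trivial} if $c$
is the flip. Braided Hopf algebras of prime dimension were studied in \cite{AS},
and several results indicate that the dimension of $R$ restricts its braiding:
\begin{enumerate}
\item[(a)] Over $\CC[\ZZ/(p)]$, a non-trivial $R$ of dimension $r$ which is
commutative, cocommutative, semisimple and cosemisimple exists if and only if
$p^2$ divides $r$ \cite{So1}.
\item[(b)] Over a finite abelian group $\Gamma$, every commutative semisimple
$R$ of dimension prime to $|\Gamma|$ is trivial \cite{So2}.
\item[(c)] A Hopf superalgebra of odd prime dimension is purely even \cite{SW}.
\end{enumerate}

What remains of Sommerh\"auser's triviality theorem (b) for arbitrary $K$ and
$R$ of coprime dimensions? Triviality itself fails, see Example \ref{ex}. The
natural question is whether $R$ is still a twist of an ordinary Hopf algebra.

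\smallbreak
We answer this question when $\dim R=q^n$. Theorem \ref{main} says that $c^2$
and the square of the antipode of $R$ have $q$-power order, whatever the
dimension of $K$. In Section \ref{coprime} we assume that $q\nmid\dim K$ and
prove that
\begin{enumerate}
\item[$(i)$] $c^2=\id$, and $R$ is a Drinfeld twist of an ordinary Hopf algebra
on which a finite group acts (Theorem \ref{twist});
\item[$(ii)$] $R$ is trivial if $K$ is the algebra of a group whose Sylow
subgroups are cyclic (Corollary \ref{cyclic}).
\end{enumerate}
We do not settle the question when $\dim R$ has two or more prime divisors;
Remark \ref{limit} explains where the argument stops.

\smallbreak
One ingredient is the Isaacs property of ribbon fusion categories
\cite[Prop.~5.2]{ENO}. Etingof, Nikshych and Ostrik introduced a stronger
property, and proved it for modular categories and for representation
categories of finite groups. It fails for the extended Haagerup category, by
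work of Burciu and Palcoux. Whether all ribbon fusion categories have it is left
open in \cite[Question 5.8]{ENO}. We prove that they do in Theorem \ref{isaacs};
see \cite{Bu} for earlier integrality results in this setting. Only the weaker,
known property is needed after Section \ref{chars}.

\smallbreak
The rotation operators of Section \ref{general} are those of Ng and Schauenburg
\cite{NS}. The congruence for their traces goes back to \cite{KSZ}, and was
recently adapted to non-semisimple Hopf algebras in \cite{GLL}. Recurrences for
indicators of non-semisimple Hopf algebras appear in \cite{KMN} and \cite{Sh}.
Proposition \ref{galois} is a non-semisimple counterpart of Ostrik's theorem
that formal codegrees are $d$-numbers \cite{O1}. The proof of Theorem
\ref{main} ends in the manner of Burnside's $p^aq^b$ theorem.

\subsection{Conventions and Preliminaries}
Hopf algebras and modules are finite-dimensional. We follow \cite{Mo} for Hopf
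algebras and \cite{EGNO} for fusion categories. The invariants of an $H$-module
$M$ are denoted by $M^H$.

Let $(A,\R)$ be a semisimple quasitriangular Hopf algebra. We write
$\R=\R^1\otimes\R^2$, with $(\Delta\otimes\id)\R=\R_{13}\R_{23}$. The braiding
of $A$-modules is $c(x\otimes y)=\R^2y\otimes\R^1x$. By the Larson--Radford
theorem $S_A^2=\id$. The Drinfeld element $u=S(\R^2)\R^1$ is central, is fixed
by $S$, and satisfies
\begin{equation}\label{u}
\R^{-1}=S(\R^1)\otimes\R^2,\quad u^{-1}=\R^2\R^1,\quad
\Delta(u)=(\R_{21}\R)^{-1}(u\otimes u).
\end{equation}
It has finite order. If $A$ is the Drinfeld double of $K$, this order divides
$(\dim K)^3$ \cite{EG2}. Yetter--Drinfeld modules over $K$ are the modules over
its double, so it suffices to study Hopf algebras $R$ in $A$-mod.

The bosonization $H=R\#A$ \cite{R2,Mj} contains $A$ as a Hopf subalgebra and $R$
as a subalgebra. For $a\in A$ and $x\in R$,
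\begin{equation}\label{bos}
\begin{gathered}
ax=(a_{(1)}\cdot x)a_{(2)},\qquad
\Delta(x)=x^{(1)}\R^2\otimes\R^1\cdot x^{(2)},\\
S_H^2(x)=u\cdot S_R^2(x),
\end{gathered}
\end{equation}
where $\Delta_R(x)=x^{(1)}\otimes x^{(2)}$. We regard $A$-modules as $H$-modules
through the projection $H\to A$. By \eqref{bos}, if $M$ is an $H$-module and $V$
is an $A$-module, then $c_{M,V}:M\otimes V\to V\otimes M$ is $H$-linear.

\begin{remark}\label{pivot}
The automorphism $S_H^2$ has finite order \cite{R1}, fixes $A$ pointwise, and
restricts to an automorphism of the Hopf algebra $R$ in $A$-mod. Replace $A$ by
$A\otimes\CC\langle g\rangle$, where $g$ has the same order and acts on $R$ by
this automorphism, and keep $\R$. In this way we may always assume that
\begin{itemize}
\item[$(*)$] $A$ has a central group-like element $g$ such that
$S_H^2(h)=ghg^{-1}$ for all $h\in H$.
\end{itemize}
Then $\vartheta=gu^{-1}$ is a central element of $A$ of finite order. It acts on
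$R$ as $S_R^2$, and $\Delta(\vartheta)=\R_{21}\R\,(\vartheta\otimes\vartheta)$.
\end{remark}

\begin{remark}\label{qexp}
Let $[j](h)=h_{(1)}\cdots h_{(j)}$ be the $j$-th convolution power of $\id_H$,
and let $T_j(h)=h_{(1)}S^{-2}(h_{(2)})\cdots S^{-2j+2}(h_{(j)})$. By
\cite[Section 2]{EG3}, there are $e,b\geq1$ such that $e$ is a multiple of the
order of every group-like element and $\sum_{i=0}^b(-1)^i\binom bi T_{ei}=0$.
Under $(*)$ we have $T_j(h)=[j](hg^{-1})g^j$, so $[e]$ is unipotent for
convolution. Hence $j\mapsto[j]\in\End H$ is polynomial on each residue class
modulo $e$.
\end{remark}

\section{Characters of ribbon fusion categories}\label{chars}

Let $\C$ be a ribbon fusion category, and write $d_X$ for the dimension of $X$.
A {\it character} of $\C$ is a ring homomorphism $\chi:\Gr(\C)\to\CC$. Its formal
codegree is $f_\chi=\sum_{X\in\Irr\C}\chi(X)\chi(X^*)$. The orthogonality
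relations read
\begin{equation}\label{orth}
\sum_{X\in\Irr\C}\chi(X)\psi(X^*)=\delta_{\chi,\psi}f_\chi,\qquad
[y:\mathbf 1]=\sum_\chi\frac{\chi(y)}{f_\chi}\quad (y\in\Gr(\C)).
\end{equation}

The braiding embeds $\C$ in its Drinfeld center $\Z$, a modular category with
$S$-matrix $(s_{X,Y})$. For $Y\in\Irr\Z$, the map $\chi_Y(X)=s_{X,Y}/d_Y$ is a
character of $\C$, and $\chi_{Y^*}(X)=\chi_Y(X^*)$. For $X\in\Irr\C$, the map
$Y\mapsto s_{X,Y}/d_X$ is a character of $\Z$. By \cite[Thm.~2.13]{O2} and the
proof of \cite[Prop.~5.2]{ENO}, every character $\chi$ of $\C$ equals
$\chi_{Z_\chi}$ for a simple object $Z_\chi\in\Z$ of dimension
$$k_\chi=\dim\C/f_\chi.$$
In particular the values of $\chi$ are cyclotomic integers, and
\begin{equation}\label{weak}
\frac{k_\chi\,\chi(X)}{d_X}=\frac{s_{X,Z_\chi}}{d_X}\quad
\text{is an algebraic integer for all }X\in\Irr\C.
\end{equation}
This is the Isaacs property.

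For $n\geq2$ and characters $\chi_1,\dots,\chi_n$, put
$$J(\chi_1,\dots,\chi_n)=\frac{k_{\chi_1}\cdots k_{\chi_n}}{\dim\C}
\sum_{X\in\Irr\C}\frac{\chi_1(X)\cdots\chi_n(X)}{d_X^{\,n-2}}.$$
This is $J_{n,0}/\dim\C$ in the notation of \cite{ENO}. The category is
{\it strongly Isaacs} if $J(\chi_1,\dots,\chi_n)/\sqrt{k_{\chi_1}k_{\chi_2}}$ is
always an algebraic integer \cite[Def.~5.6]{ENO}.

\begin{theorem}\label{isaacs}
Every ribbon fusion category is strongly Isaacs. More precisely,
$J(\chi_1,\dots,\chi_n)^2/(k_{\chi_1}k_{\chi_2})$ is an eigenvalue of $U^tU$ for
some matrix $U$ with non-negative integer entries.
\end{theorem}

\begin{proof}
Define a linear form on $\Gr(\Z)$ by
$\delta(Y)=(\dim\C)^{-1}\sum_{X\in\Irr\C}d_Xs_{X,Y}$. Then
$\delta(Y^*)=\delta(Y)$. Since $Y\mapsto s_{X,Y}/d_X$ is multiplicative,
\begin{equation}\label{delta}
\delta(Y_1\cdots Y_n)=\frac1{\dim\C}\sum_{X\in\Irr\C}
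d_X^{\,2-n}s_{X,Y_1}\cdots s_{X,Y_n}.
\end{equation}
Thus $J:=J(\chi_1,\dots,\chi_n)$ equals $\delta(Z_{\chi_1}\cdots Z_{\chi_n})$.
Let $T=Z_{\chi_3}\cdots Z_{\chi_n}$. Consider the following matrices indexed by
$\Irr\Z$, the first of which is symmetric:
$$Q_{Y',Y}=\delta(Y'Y^*),\qquad N_{Y',Y}=[TY:Y'].$$

\smallbreak\noindent{\bf Claim 1.} $QN=NQ$, and the $(Y',Y)$ entry of this matrix
is $\delta(Y'T^*Y^*)$.

\smallbreak
For $QN$ this is the linearity of $\delta$. For $NQ$, use
$[TW:Y']=[T^*Y':W]$ and the commutativity of $\Gr(\Z)$.

\smallbreak\noindent{\bf Claim 2.} $Q$ is block diagonal for the partition of
$\Irr\Z$ into the sets $\{Y:\chi_Y=\psi\}$. Its block at $\psi$ is
$k_\psi^{-1}v_\psi v_\psi^t$, where $v_\psi$ is the column vector
$(d_Y)_{\chi_Y=\psi}$.

\smallbreak
Indeed, \eqref{delta} gives
$Q_{Y',Y}=\frac{d_Yd_{Y'}}{\dim\C}\sum_X\chi_{Y'}(X)\chi_Y(X^*)$, and we apply
\eqref{orth}. (These sets are the cosets of the centralizer of $\C$, cf.\
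\cite[Thm.~3.4]{DGNO}.)

\smallbreak
Put $Y_1=Z_{\chi_1}$ and $Y_2=Z_{\chi_2}^*$. For $i=1,2$, let $Q_i$ and $v_i$ be
the block and the vector attached to $\chi_{Y_i}$, and let $e_i$ be the basis
vector of $Y_i$. The characters $\chi_{Y_i}$ and $\chi_i$ have the same codegree.
So, with $k_i=k_{\chi_i}=d_{Y_i}$,
$$Q_i=k_i^{-1}v_iv_i^t,\qquad e_i^tv_i=k_i,\qquad Q_ie_i=v_i.$$
Let $U$ be the submatrix of $N$ with columns in the block of $Y_1$ and rows in
the block of $Y_2$. By the claims, $UQ_1=Q_2U$, and therefore $U^tQ_2=Q_1U^t$.
Hence there are scalars $\mu,\mu'$ with
$$Uv_1=Q_2Ue_1=\mu v_2,\qquad U^tv_2=Q_1U^te_2=\mu'v_1.$$
Multiplying on the left by $e_2^t$ and by $e_1^t$, respectively, we find
$$\mu k_2=\mu'k_1=e_2^tUQ_1e_1=\delta(Y_2T^*Y_1^*)=J.$$
So $U^tUv_1=J^2(k_1k_2)^{-1}v_1$, and $v_1\neq0$.
\end{proof}

\section{On braided Hopf algebras of dimension $q^n$}\label{general}

Let $R$ be a Hopf algebra in $A$-mod and $H=R\#A$. We assume $(*)$ and keep the
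notation of Remark \ref{pivot}.

\subsection{General results}
Here the dimension of $R$ is arbitrary. We begin with a lemma of linear algebra.

\begin{lemma}\label{roots}
Let $L\subset\CC$ be a finitely generated field and $p$ a prime. There is a
constant $\gamma$ with the following property. If $j\geq\gamma$ and all
eigenvalues of a square matrix over $L$ are roots of unity of order divisible by
$p^j$, then the size of the matrix is divisible by $p^{j-\gamma}$.
\end{lemma}

\begin{proof}
The algebraic closure $L_0$ of $\QQ$ in $L$ is a number field. Let $\zeta$ be a
primitive $p^j$-th root of unity. The degree of each irreducible factor over $L$
of the characteristic polynomial is a multiple of
$$[L(\zeta):L]=[L_0(\zeta):L_0]=\frac{p^{j-1}(p-1)}{[L_0\cap\QQ(\zeta):\QQ]},$$
and the denominator is at most $[L_0:\QQ]$.
\end{proof}

Let $M$ be an $H$-module, $V$ an $A$-module and $N\geq1$. Define
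$$E(x_1\otimes\cdots\otimes x_N\otimes v)=
x_2\otimes\cdots\otimes x_N\otimes c_{M,V}^{-1}(v\otimes g^{-1}x_1).$$

\begin{lemma}\label{rot}
The map $E$ preserves $W=(M^{\otimes N}\otimes V)^H$. If $i$ divides $N$, then
$E^i$ is the corresponding map for the module $M^{\otimes i}$ and the exponent
$N/i$. On $W$ we have $E^N=\id\otimes\vartheta$.
\end{lemma}

\begin{proof}
An element $\sum x\otimes y$ of a tensor product of two $H$-modules is invariant
if and only if
\begin{equation}\label{inv}
\sum x\otimes hy=\sum S(h)x\otimes y\qquad\text{for all }h\in H.
\end{equation}
In that case $\sum y\otimes g^{-1}x$ is also invariant, by $(*)$. Since $c_{M,V}$
is $H$-linear, $E$ preserves $W$. The second assertion follows from
$\Delta(g)=g\otimes g$ and $(\Delta\otimes\id)\R=\R_{13}\R_{23}$. Finally, let
$\sum x\otimes v\in W$ with $x\in M^{\otimes N}$. By \eqref{u} and \eqref{inv},
$E^N$ sends it to
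$$\sum S(\R^1)g^{-1}x\otimes\R^2v=\sum x\otimes\R^2g\R^1v=
\sum x\otimes\vartheta v.\qedhere$$
\end{proof}

Take $V=\CC$ and let $\nu_N(M)$ be the trace of $E$ on $(M^{\otimes N})^H$. It is
a sum of $N$-th roots of unity. It is additive in $M$: for $M=M_1\oplus M_2$, the
map $E$ permutes cyclically the summands
$(M_{i_1}\otimes\cdots\otimes M_{i_N})^H$, and only those with
$i_1=\dots=i_N$ contribute to the trace. For a prime $\ell$, the multinomial
theorem and Lemma \ref{rot} give
\begin{equation}\label{frob}
\nu_{\ell N}(M)^\ell\equiv\nu_N(M^{\otimes\ell})\pmod\ell
\end{equation}
in the ring of algebraic integers.

\begin{lemma}\label{poly}
If $M$ is projective, then $N\mapsto\nu_N(M)$ is given on each residue class
modulo $e$ by a polynomial with cyclotomic coefficients.
\end{lemma}

\begin{proof}
By additivity we may take $M=H\epsilon$ with $\epsilon$ idempotent. Decompose
$H=H\epsilon\oplus H(1-\epsilon)$ as above. We see that $\nu_N(M)$ is the trace
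on $(H^{\otimes N})^H$ of right multiplication by $\epsilon$ in the first factor,
followed by $E$.

Choose a left integral $\Lambda\in H$ and a right integral $\lambda\in H^*$ with
$\lambda(\Lambda)=1$. For every module $Y$, the map
$y\mapsto\Lambda_{(1)}\otimes\Lambda_{(2)}y$ is a bijection
$Y\to(H\otimes Y)^H$, with inverse $\lambda\otimes\id$. For
$Y=H^{\otimes(N-1)}$ our operator becomes
$$x_2\otimes\cdots\otimes x_N\mapsto\lambda(\Lambda_{(2)}x_2)\,
\Lambda_{(3)}x_3\otimes\cdots\otimes\Lambda_{(N)}x_N\otimes
g^{-1}\Lambda_{(1)}\epsilon.$$
Its trace is
$\lambda\big([N-1](\Lambda_{(2)})\,g^{-1}\Lambda_{(1)}\epsilon\big)$, and this
formula holds for $N=1$ as well. Now apply Remark \ref{qexp}. The coefficients
are cyclotomic by interpolation.
\end{proof}

For an $A$-module $X$, let $P_X=\Hom_A(H,X)$ be the coinduced $H$-module. It is
injective, hence projective. Coinduction is right adjoint to restriction, which
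is a tensor functor. Therefore $(P_X)^H\simeq X^A$, and
$P_X\otimes M\simeq P_{X\otimes M}$ for every $H$-module $M$. The restriction of
$P_\CC$ to $A$ is $R^*$, so that of $P_X\simeq P_\CC\otimes X$ is $R^*\otimes X$.
Write $\rho$ for the class of $R^*$ in the commutative ring $\Gr(A\text{-mod})$.
Identifying $A$-modules with their classes, we obtain
\begin{equation}\label{PX}
P_X^{\otimes N}\simeq P_{X^N\rho^{N-1}},\qquad
\dim(P_X^{\otimes N}\otimes V)^H=[X^N\rho^{N-1}V:\mathbf1].
\end{equation}

From now on $\C$ is the fusion subcategory of $A$-mod generated by $R$. It is a
ribbon category in which $d_X$ is the dimension of the vector space $X$. The
numbers $k_\chi$ of Section \ref{chars} are then positive integers, so the
algebraic integers $f_\chi$ are rational.

\begin{proposition}\label{galois}
Let $\chi$ be a character of $\C$ with $\chi(\rho)\neq0$. Then
$\sigma(\chi(\rho))/\chi(\rho)$ is an algebraic integer for every
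$\sigma\in\operatorname{Gal}(\overline\QQ/\QQ)$.
\end{proposition}

\begin{proof}
Choose a multiple $m$ of $e$ such that $\QQ(\zeta_m)$ contains the values of
$\chi$ and the coefficients of the polynomials of Lemma \ref{poly} for all $P_X$,
$X\in\Irr\C$. Extend $X\mapsto\nu_N(P_X)$ to a linear form $\nu_N$ on
$\Gr(\C)\otimes\ZZ[\zeta_m]$. For every $y$ in this ring and every prime $\ell$,
\begin{equation}\label{frob2}
\nu_{\ell N}(y)^\ell\equiv\nu_N(y^\ell\rho^{\ell-1})\pmod\ell.
\end{equation}
Indeed, this holds for $y\in\Irr\C$ by \eqref{frob} and \eqref{PX}. Modulo $\ell$
both sides are additive in $y$, and both are multiplied by $a^\ell$ when $y$ is
multiplied by a scalar $a$.

Let $z=\sum_{X\in\Irr\C}\chi(X^*)X$. Then $zy=\chi(y)z$ for all $y$, and
$\chi(z)=f_\chi$. Put $F=f_\chi\chi(\rho)$ and $a_N=\nu_N(z)\in\ZZ[\zeta_m]$. Then
$a_1=1$, and \eqref{frob2} becomes
$$a_{\ell N}^\ell\equiv F^{\ell-1}a_N\pmod\ell.$$
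By Lemma \ref{poly} there are polynomials $\kappa_i$ over $\QQ(\zeta_m)$, indexed
by $i\in\ZZ/(m)$, such that $a_N=\kappa_i(N)$ whenever $N\equiv i$.

Fix $N$ and a unit $i$ modulo $m$, and let $\sigma_i(\zeta_m)=\zeta_m^i$. For
every large prime $\ell\equiv i\pmod m$ we have
$a_{\ell N}\equiv\kappa_{iN}(0)$ modulo $\ell$, and $\sigma_i$ is the $\ell$-th
power map modulo $\ell$. Hence
$F\sigma_i(\kappa_{iN}(0))\equiv\sigma_i(F)a_N\pmod\ell$. By Dirichlet's theorem
there are infinitely many such primes, so
$$F\,\sigma_i(\kappa_{iN}(0))=\sigma_i(F)\,a_N.$$
The case $i=N=1$ gives $\kappa_1(0)=1$. Now choose $N$ with $iN\equiv1\pmod m$.
Then $F/\sigma_i(F)=a_N$ is an algebraic integer, and so is
$\sigma_i^{-1}(F)/F$. As $f_\chi$ is rational, the proposition follows.
\end{proof}

\subsection{Prime power dimension}
Assume now that $\dim R=q^n$. Let $v_q$ be a valuation of $\overline\QQ$ extending
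the $q$-adic one. We denote by $d$ the character $X\mapsto d_X$ of $\C$.

\begin{lemma}\label{val}
If $\chi\neq d$ and $\chi(\rho)\neq0$, then $v_q(q^n/\chi(\rho))>0$.
\end{lemma}

\begin{proof}
Suppose that $\alpha=\chi(\rho)/q^n$ has $v_q(\alpha)\geq0$. By Proposition
\ref{galois} the same holds for all conjugates of $\alpha$. So $\alpha$ is
integral at all primes above $q$, and it is clearly integral at the others.

Every character $\psi$ satisfies $|\psi(X)|\leq d_X$, and the Galois conjugates
of $\chi$ are characters. Thus all conjugates of the non-zero algebraic integer
$\alpha$ have absolute value at most $1$, which forces $|\alpha|=1$. Since $R^*$
contains the trivial module, equality in the triangle inequality gives
$\chi(X)=d_X$ for every simple summand $X$ of $R^*$. For the same reason this
equality passes to summands of tensor products. It also passes to duals, as
$\chi(X^*)=\overline{\chi(X)}$. Hence $\chi=d$.
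\end{proof}

\begin{theorem}\label{main}
Let $A$ be a semisimple quasitriangular Hopf algebra and let $R$ be a Hopf algebra
of dimension $q^n$ in $A$-mod. Then the order of $S_R^2$ is a power of $q$. So is
the order of $c_{Y,X}c_{X,Y}$, for all $X,Y$ in the fusion subcategory generated
by $R$.
\end{theorem}

\begin{proof}
By Remark \ref{pivot} we may assume $(*)$, and it is enough to prove that
$\vartheta$ acts on each $V\in\Irr\C$ by a root of unity of $q$-power order.
Suppose instead that a prime $p\neq q$ divides the order of this scalar for some
$V$.

\smallbreak\noindent{\bf Claim 1.} $[\rho^{p^j-1}V:\mathbf1]\to0$ in $\ZZ_p$ as
$j\to\infty$.

\smallbreak
By \eqref{PX}, this number is the dimension of
$(P_\CC^{\otimes p^j}\otimes V)^H$. These spaces and the operators $E$ on them are
defined over one finitely generated field, independent of $j$. By Lemma
\ref{rot}, every eigenvalue of $E$ is a root of unity of order divisible by
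$p^{j+1}$. Lemma \ref{roots} gives the claim.

\smallbreak\noindent{\bf Claim 2.} There are numbers $\omega_\chi$, each zero or
a root of unity, such that $\omega_d\neq0$ and
$$\sum_{\chi:\ \chi(\rho)\neq0}\frac{\omega_\chi\,\chi(V)}{f_\chi\,\chi(\rho)}=0.$$

Embed $\overline\QQ$ in $\overline\QQ_p$. The numbers $\chi(\rho)$ are integers of
a finite extension of $\QQ_p$; let $p^h$ be the size of its residue field. As
$j\to\infty$, the sequence $\chi(\rho)^{p^{hj}}$ converges to an element
$\omega_\chi$. It is a root of unity if $\chi(\rho)$ is a unit, and is zero
otherwise. In particular $\omega_d\neq0$, since $d(\rho)=q^n$. By \eqref{orth},
$$[\rho^{p^{hj}-1}V:\mathbf1]=\sum_\chi\frac{\chi(\rho)^{p^{hj}-1}\chi(V)}{f_\chi}.$$
Passing to the limit and using Claim 1, we get the stated identity. All its terms
are algebraic, so it holds in $\overline\QQ$.

\smallbreak
Multiply the identity by $q^n\dim\C/d_V$. Since $f_d=\dim\C$, the result is
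\begin{equation}\label{class}
\omega_d+\sum_{\chi\neq d,\ \chi(\rho)\neq0}\omega_\chi\cdot
\frac{q^n}{\chi(\rho)}\cdot\frac{k_\chi\,\chi(V)}{d_V}=0.
\end{equation}
By \eqref{weak} and Lemma \ref{val}, every term of the sum has positive
valuation $v_q$. But $v_q(\omega_d)=0$, a contradiction.
\end{proof}

\begin{corollary}
Let $B$ be a Hopf algebra with a semisimple Hopf subalgebra $K$ of index $q^n$.
Suppose that $B$ retracts onto $K$, or that $K$ is the coradical of $B$. Then the
order of $S_B^4$ is a power of $q$.
\end{corollary}

\begin{proof}
In the first case $B=R\#K$ with $\dim R=q^n$. Let $\bar A$ be the Hopf quotient of
the double of $K$ whose modules form the fusion subcategory generated by $R$. By
Theorem \ref{main} and \eqref{u}, some power $u^{q^a}$ is group-like in $\bar A$.
It is fixed by the antipode, so its square is $1$. Now $S_B^2$ is the identity on
$K$, and it is $u\cdot S_R^2$ on $R$. This proves the first case.

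In the second case, the first applies to the graded Hopf algebra of the coradical
filtration. Hence $S_B^{4q^a}$ is unipotent for some $a$. Having finite order, it
is the identity.
\end{proof}

\section{Braided Hopf algebras of coprime dimension}\label{coprime}

Theorem \ref{main} leads to symmetric braidings, and so to Hopf superalgebras.
The next lemma removes their odd part. For $n=1$ it is \cite[Thm.~5.2]{SW}.

\begin{lemma}\label{super}
If $q$ is odd, a Hopf superalgebra $R$ of dimension $r=q^n$ is purely even.
\end{lemma}

\begin{proof}
By Theorem \ref{main}, $S_R^2$ has odd order $t$. Let $A$ be the group algebra of
$\langle u\rangle\times\langle\tau\rangle\simeq\ZZ/(2)\times\ZZ/(t)$, with
\begin{equation}\label{Ru}
\R_u=\tfrac12(1\otimes1+1\otimes u+u\otimes1-u\otimes u).
\end{equation}
Its Drinfeld element is $u$. Let $u$ act on $R$ by the parity and $\tau$ by
$S_R^2$. Then $R$ is a Hopf algebra in $A$-mod, and $(*)$ holds with $g=u\tau$.
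Let $\Pi$ be the one-dimensional module on which $u=-1$ and $\tau=1$.

\smallbreak\noindent{\bf Claim.} $\nu_2(M\otimes\Pi)=-\nu_2(M)$ for every
$H$-module $M$.

\smallbreak
Identify $M\otimes\Pi$ and $\Pi\otimes M$ with $M$ as vector spaces. Then
$c_{M,\Pi}^{-1}$ is the action of $u$. So $\Phi(x\otimes y)=x\otimes uy$ is an
isomorphism of $H$-modules $(M\otimes\Pi)^{\otimes2}\to M^{\otimes2}$. As $g$ acts
on $\Pi$ by $-1$, the rotation for $M\otimes\Pi$ is
$E'(x\otimes y)=-y\otimes g^{-1}x$. Hence $\Phi E'=-(u\otimes u)E\Phi$. Since
$u\otimes u$ fixes the invariants, the claim follows.

\smallbreak
Let $a$ and $b$ be the dimensions of the even and odd parts of $R$. Then $r=a+b$
and $s=a-b$ are odd. Let $X$ be the regular module of $\langle\tau\rangle$, with
$u$ acting trivially. Then $X^2=tX$ and $X\rho=X(a+b\Pi)$. Put $\nu=\nu_2(P_X)$,
which is an integer, and let $N=2^j$. From \eqref{PX} and the claim we obtain
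$$\nu_2(P_X^{\otimes N})=(ts)^{N-1}\nu,\qquad
\dim(P_X^{\otimes2N})^H=t^{2N-1}\,\frac{r^{2N-1}+s^{2N-1}}2.$$
By Lemma \ref{rot}, the first number is the trace of the involution $E^N$ on
$(P_X^{\otimes2N})^H$. So the two numbers differ by $2\dim\ker(E^N+1)$. On this
kernel all eigenvalues of $E$ have order $2^{j+1}$. By Lemma \ref{roots}, the
difference tends to $0$ in $\ZZ_2$ as $j\to\infty$. Since $x^{2^j}\to1$ for odd
$x$, we get
$$\frac\nu{ts}=\frac1{2t}\Big(\frac1r+\frac1s\Big),\qquad\text{that is,}\qquad
\nu=\frac ar.$$
As $\nu$ is an integer and $1\leq a\leq r$, we conclude that $a=r$.
\end{proof}

Let a finite group $G$ act by Hopf automorphisms on an ordinary Hopf algebra
$R_0$, and let $\mathcal J\in\CC G\otimes\CC G$ be a Drinfeld twist. The
{\it twist} of $R_0$ by $\mathcal J$ is the space $R_0$ with multiplication
$m\circ\mathcal J$, comultiplication $\mathcal J^{-1}\circ\Delta$ and braiding
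$\mathcal J^{-1}\circ\mathrm{flip}\circ\mathcal J$.

\begin{theorem}\label{twist}
Let $R$ be a Yetter--Drinfeld Hopf algebra of dimension $q^n$ over a semisimple
Hopf algebra $K$, with $q\nmid\dim K$. Then $c^2=\id$, and $R$ is a twist of an
ordinary Hopf algebra.
\end{theorem}

\begin{proof}
Let $(\bar A,\R)$ be the quotient of the double of $K$ whose modules form the
fusion subcategory generated by $R$. The order of $u$ divides $(\dim K)^3$. By
\eqref{u}, so does the order of $\R_{21}\R$. The latter is also a power of $q$, by
Theorem \ref{main}. Hence $\R_{21}\R=1$. Thus $c^2=\id$, and $u$ is a central
group-like element with $u^2=1$.

Let $\R_u$ be given by \eqref{Ru}. By \cite[Thm.~2.1]{EG1}, which rests on
Deligne's theorem, the triangular Hopf algebra $(\bar A,\R\R_u)$ is obtained from
a group algebra $(\CC G,1\otimes1)$ by a twist $\mathcal J$. Undoing the twist
turns $R$ into a Hopf superalgebra $R_0$ with an action of $G$, whose parity
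operator is $u$.

If $q=2$, then $u$ has odd order, so $u=1$. If $q$ is odd, then $u$ acts trivially
on $R_0$ by Lemma \ref{super}, and again $u=1$ in $\bar A$. In both cases $R_0$ is
an ordinary Hopf algebra.
\end{proof}

\begin{corollary}\label{cyclic}
Let $\Gamma$ be a finite group with cyclic Sylow subgroups and let
$q\nmid|\Gamma|$. Then every Yetter--Drinfeld Hopf algebra of dimension $q^n$ over
$\Gamma$ is trivial.
\end{corollary}

\begin{proof}
Keep the notation of the last proof. The left and the right tensorands of $\R$
span Hopf subalgebras of $\bar A$ \cite{R3}. These coincide, because
$\R_{21}=(S\otimes\id)\R$. One lies in the image of $\CC\Gamma$, and the other in
the image of its dual. So both equal $\CC D$ for an abelian subquotient $D$ of
$\Gamma$, and $D$ must be cyclic. Then $\R$ is a bicharacter $\beta$ of the cyclic
group $\widehat D$, and $u=1$ means that $\beta(x,x)=1$ for all $x$. Therefore
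$\beta=1$ and $\R=1\otimes1$.
\end{proof}

\begin{example}\label{ex}
The twist in Theorem \ref{twist} cannot be omitted. The following example is of
the kind used in \cite{GN}. Let $q$ be odd and
$\Gamma=\langle g_1\rangle\times\langle g_2\rangle\simeq(\ZZ/(2))^2$. Let $R_1$
and $R_2$ be copies of $\CC[\ZZ/(q)]$, and write $R_i=R_i^+\oplus R_i^-$ for the
eigenspaces of the inversion. Give $R_i^+$ degree $1$ and $R_i^-$ degree $g_i$.
Let $g_i$ act trivially on $R_i$ and by inversion on the other copy.

Each $R_i$ is a trivial Yetter--Drinfeld Hopf algebra, and the double braiding
between $R_1$ and $R_2$ is the identity. So their braided tensor product is a
Yetter--Drinfeld Hopf algebra, semisimple of dimension $q^2$. Its braiding is
minus the flip on $R_1^-\otimes R_2^-$.
\end{example}

\begin{remark}\label{limit}
Identity \eqref{class} holds for $R$ of any dimension $r$ prime to $p$, with $r$
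in place of $q^n$. The hypothesis $r=q^n$ serves to provide one prime at which all
the quotients $r/\chi(\rho)$, $\chi\neq d$, have positive valuation. For general
$r$ such a prime need not exist, and we do not know whether Theorem \ref{twist}
holds for all $R$ of dimension prime to $\dim K$.
\end{remark}

\end{document}
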